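\documentclass[prl,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Light bullets with normal second-harmonic dispersion: nonexistence of
exact solitons and exponentially long lifetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that two- and three-dimensional spatiotemporal solitons in
quadratic media survive weak \textit{normal} dispersion at the second harmonic.
We prove that no exact soliton of finite energy exists in this case, for any
strength of the normal dispersion, any mismatch and any walk-off. No symmetry
is assumed. The obstruction is a branch point in the complex spectrum of the
squared fundamental field. We also prove that, if the ratio $\delta<0$ of the
dispersion coefficients is small, there are bullets which keep their shape over
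the distance $\exp(c/\sqrt{|\delta|})$. They exist for every value of the
walk-off.
\end{abstract}
\maketitle

A light bullet, or spatiotemporal soliton (STS), is an optical pulse which
nonlinearity holds together against both diffraction and dispersion
\cite{Silberberg}. Media with second-harmonic generation are natural candidates
for supporting such pulses, because the quadratic nonlinearity does not cause
collapse in two or three dimensions (2D or 3D) \cite{Kanashov}. Pulses confined
in time and in one transverse direction have been observed in these media
\cite{Liu}.

The theory is well developed when the group-velocity dispersion (GVD) is
anomalous at both the fundamental frequency (FF) and the second harmonic (SH).
Stable STSs were then found by variational and numerical methods
\cite{Kanashov,Malomed97}. Colin, Di Menza and Saut \cite{CDS} proved global
well-posedness, gave conditions for the existence and nonexistence of localized
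solutions, and constructed the ground states of the anomalous case. Orbital
stability of these states was studied in Refs.~\cite{CDS,Corcho}.

In the available crystals, however, GVD at SH is usually normal. For this case,
Towers, Malomed and Wise \cite{TMW} computed 2D and 3D pulses which showed no
tail at the numerical accuracy and propagated stably over about $800$ dispersion
lengths. They estimated the possible radiation tail to be exponentially small,
and left open whether an exact soliton exists. Temporal pulses were later
studied in the same regime \cite{Beckwitt,Chen}.

To our knowledge, two questions have remained without a proof. The first is
whether the tail can vanish. It is commonly taken to be unavoidable, since the
pulse resonates with linear SH waves. Resonance alone does not decide the
matter, as embedded solitons show in one \cite{YMK} and two \cite{Yang}
dimensions. Pohozaev identities, the usual tool for nonelliptic equations
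\cite{GS}, have no definite sign in the region where the bullets were found. The
second question is how long the bullets live. A small tail does not imply a long
life, because the Hamiltonian is unbounded from below and does not exclude
instability.

In this work we show that exact STSs \emph{never} exist with normal GVD at SH.
We then show that, when this GVD is weak, suitably prepared bullets persist over
an exponentially long distance. Both results hold in 2D and 3D, and neither uses
numerical input.

We use the scaled equations of Ref.~\cite{TMW},
\begin{eqnarray}
iu_{\xi}+\nabla_{\bot}^{2}u+u_{\tau\tau}-u+u^{\ast}v&=&0, \label{FF}\\
2iv_{\xi}+\nabla_{\bot}^{2}v+\delta v_{\tau\tau}-i\sigma v_{\tau}-\gamma v
+u^{2}/2&=&0. \label{SH}
\end{eqnarray}
Here $u$ and $v$ are the FF and SH envelopes, $\xi$ is the propagation distance,
and $x=(\mathbf r,\tau)\in\mathbb R^{D}$, $D=2$ or $3$, combines the transverse
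coordinates and the reduced time. The real constants $\sigma$ and $\gamma$
measure the walk-off and the mismatch, with exact phase matching at $\gamma=4$.
Normal GVD at SH means that $\epsilon\equiv-\delta>0$. We write $\|\cdot\|$ for
the $L^2$ norm and $H^s$ for the Sobolev spaces. The energy is
$Q=\|u\|^2+4\|v\|^2$, and we set $N=\re\int u^{\ast2}v\,dx$.

First, we consider exact solitons.

\medskip\noindent\textbf{Theorem 1.} \textit{Let $D=2$ or $3$, $\delta<0$, and
let $\gamma,\sigma$ be arbitrary. The only $\xi$-independent solution of
Eqs.~(\ref{FF}) and (\ref{SH}) with finite $Q$ is $u=v=0$.}
\medskip

For a complex wave vector $\zeta=a+ib=(\zeta_\bot,\zeta_\tau)$, let
$\tilde f(\zeta)=\int e^{\zeta\cdot x}f\,dx$, and let $\zeta^2=\zeta\cdot\zeta$
without conjugation. Denote the transforms of $u^2$ and $u^\ast v$ by $F$ and
$G$. The stationary equations become
\begin{equation}
(1-\zeta^2)\tilde u=G,\qquad 2P\tilde v=F,\qquad
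P=h(\zeta_\tau)-\zeta_\bot^2,\qquad
h(\zeta_\tau)=\gamma+\epsilon\zeta_\tau^2-i\sigma\zeta_\tau . \label{stat}
\end{equation}
Let $Z=\{P=0\}$ and $S=\{\zeta^2=1\}$, both in $\mathbb C^D$. The imaginary
points of $Z$ are the resonant SH waves, and $G|_S$ is the far-field amplitude
of $u$. We show that $F$ vanishes on $Z$, and continue it to the points where $Z$
meets the branch surface $\zeta^2=4$. There the two properties are compatible
only if $G|_S=0$. Division by the symbol on its complex zero set is a known
device for linear equations \cite{Treves,KV}, and the branch point is the
two-particle threshold of Landau and Cutkosky \cite{LC}. All the facts that we
need about them are derived below.

\textit{Step 1.} The kernel of $(1-\nabla^2)^{-1}$, multiplied by $e^{3|x|/4}$,
lies in $L^p$ for $p<3$. Four applications of the H\"older and Young inequalities
to $u=(1-\nabla^2)^{-1}(u^\ast v)$, with $p=8/3$, give $u\in L^\infty$. For the
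weight $\varrho_l=\exp[\frac34\min(|x|,l)]$, the same equation gives
\[
\|\varrho_l u\|_\infty\le C\|v\|_{L^2(|x|>r)}\|\varrho_l u\|_\infty+C_r ,
\]
with constants independent of $l$. Taking $r$ large and $l\to\infty$, we obtain
$|u|\le Ce^{-3|x|/4}$. Hence $\varrho u\in H^2$, where
$\varrho=\exp(\frac12\sqrt{1+|x|^2})$, and $F$ is holomorphic for $|a|<3/2$.
Since $F/P$ is square integrable on the imaginary space, $F$ vanishes at every
imaginary point of $Z$ at which $\nabla P\ne0$.

\textit{Step 2.} Fix $M$ so large that $4+t^2<M^2$ for all real $t$ with
$h(it)\ge0$. For $0<\theta\le1$, define
\[
R_m(b)=\min\{\sqrt{m^2+|b|^2},\,M+m\},\qquad
\mathcal D_m^\theta=\{\zeta:\ |a|<\theta R_m(b)\}.
\]
We claim that \emph{if $F$ continues holomorphically to $\mathcal D_2^\theta$,
then it vanishes on $Z\cap\mathcal D_2^\theta$}. As $P$ has no repeated factor,
$F/P$ is then holomorphic in $\mathcal D_2^\theta$.

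Write $h=\gamma_0+\epsilon(\zeta_\tau-ib_0)^2$, where $b_0=\sigma/2\epsilon$ and
$\gamma_0=\gamma+\epsilon b_0^2$. The surface $Z$ is smooth, except at $(0,ib_0)$
when $\gamma_0=0$. Near a smooth imaginary point, the imaginary points of $Z$
form a maximally real submanifold, so $F|_Z$ vanishes there by Step 1. It is
therefore enough to join each point of a dense subset of
$Z\cap\mathcal D_2^\theta$ to an imaginary point, by a path in the smooth part of
$Z\cap\mathcal D_2^\theta$. We take the points with $h\ne0$ and $b_\tau\ne b_0$.

On $Z$ we have $|a_\bot|^2-|b_\bot|^2=\re h$, hence
\[
|a|^2-\theta^2|b|^2=a_\tau^2+(1-\theta^2)|a_\bot|^2+\theta^2(\re h-b_\tau^2).
\]
At fixed $b_\tau$, both $\re h$ and $|\im h|$ increase with $|a_\tau|$. Thus a
motion on $Z$ which fixes $b_\tau$, and increases neither $|a_\tau|$ nor
$|a_\bot|$, stays in $\mathcal D_2^\theta$. The path has three parts.

(a) In 3D, $\zeta_\bot=\sqrt h(\cos\varphi,\sin\varphi)$ and
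$2|a_\bot|^2=|h|\cosh(2\,\im\varphi)+\re h$. We move $\im\varphi$ to zero. In
both dimensions, we now have $\zeta_\bot=\sqrt h\,\mathbf e$ with a real unit
vector $\mathbf e$.

(b) We move $a_\tau$ to zero, which does not increase $2|a_\bot|^2=|h|+\re h$.
If now $h(ib_\tau)\le0$, the point is imaginary.

(c) Otherwise $\gamma_0>0$, and the condition to be kept is
$h(ib_\tau)-\theta^2(4+b_\tau^2)<0$. The left side is concave in $b_\tau$, so it
is nonincreasing in at least one direction. We move $b_\tau$ in that direction
until $h=0$. The claim is proved.

The quotient obeys Malgrange's bound \cite{Malgrange}. For a transverse unit
vector $\mathbf e$ and a disc of radius $\rho$ within the domain,
\begin{equation}
|(F/P)(\zeta)|\le\frac1{2\pi\rho^2}\int_0^{2\pi}
|F(\zeta+\rho e^{i\vartheta}\mathbf e)|\,d\vartheta . \label{div}
\end{equation}
To see this, replace each of the two factors $t-t_j$ of $P(\zeta+t\mathbf e)$ by
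$(\rho^2-t_j^\ast t)/\rho$, which has the same modulus on $|t|=\rho$, and use the
mean value property.

\textit{Step 3.} Let $\mathcal A_m^\theta$ be the class of functions holomorphic
in $\mathcal D_m^\theta$ which decay faster than any power of $|b|$, uniformly in
each $\mathcal D_m^{\theta'}$ with $\theta'<\theta$. We claim that
\begin{equation}
\tilde f\in\mathcal A_m^\theta,\quad \tilde g\in\mathcal A_n^\theta
\quad\Longrightarrow\quad \widetilde{fg}\in\mathcal A_{m+n}^\theta . \label{prod}
\end{equation}
Minkowski's inequality and $R_m\ge m$ give $R_m(y)+R_n(b-y)\ge R_{m+n}(b)$. For
$\zeta\in\mathcal D_{m+n}^{\theta'}$, take the contour
\begin{equation}
\eta=p(y)+iy,\qquad p(y)=\frac{a\,R_m(y)}{R_m(y)+R_n(b-y)},\qquad
y\in\mathbb R^D . \label{contour}
\end{equation}
On it, $\eta\in\mathcal D_m^{\theta'}$ and $\zeta-\eta\in\mathcal D_n^{\theta'}$,
and $p$ is uniformly Lipschitz. For each $y$, the values of $p$ allowed by these
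two inclusions form a convex set. By Stokes' theorem, the integral
$(2\pi i)^{-D}\int\tilde f(\eta)\tilde g(\zeta-\eta)\,d\eta$ does not depend on
the allowed contour. One contour serves for all nearby $\zeta$, so the integral
is holomorphic. It decays rapidly in $b$ and equals $\widetilde{fg}$ at $a=0$.
This proves (\ref{prod}).

Now take $\theta(M+2)\le1/2$, so that Step 2 applies. If $\varrho u\in H^s$ with
$s\ge2$, then (\ref{div}) and Plancherel's theorem give $v\in H^s$, and
Eq.~(\ref{FF}) gives $\varrho u\in H^{s+2}$. Hence $\varrho u\in H^s$ for all
$s$, and $\tilde u\in\mathcal A_1^\theta$.

Suppose next that $\tilde u\in\mathcal A_1^\theta$ for some $\theta\le1$. The
transform of $u^\ast$, which is $\tilde u(\zeta^\ast)^\ast$, is in the same
class. By (\ref{prod}), Step 2 and (\ref{div}), we have
$F,\tilde v\in\mathcal A_2^\theta$ and $G\in\mathcal A_3^\theta$. There is a
constant $\chi>1$, depending only on $M$, with $R_3\ge\chi R_1$. Also
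$|1-\zeta^2|\ge1-\theta'^2$ in $\mathcal D_1^{\theta'}$. Therefore
$\tilde u=G/(1-\zeta^2)\in\mathcal A_1^{\min(1,\chi\theta)}$. After finitely many
repetitions,
\begin{equation}
\tilde u\in\mathcal A_1^1,\qquad F,\tilde v\in\mathcal A_2^1,\qquad
G\in\mathcal A_3^1 . \label{cont}
\end{equation}
In particular, $|v|\le Ce^{-|x|}$. Since $M$ is arbitrarily large, $G$ is
holomorphic for $\re\zeta^2<9$, which includes all of $S$. Likewise, $F$ is
holomorphic for $\re\zeta^2<4$ and vanishes on $Z$ in that whole region.

\textit{Step 4.} Let $\zeta_\ast=a_\ast+ib_\ast$ satisfy $\zeta_\ast^2=4$, and
put $\mu=1-\zeta^2/4$. We show that, near $\zeta_\ast$ and for $\re\mu>0$,
\begin{equation}
F=F_0+F_1W\mu^{-1/2}\quad(D=2),\qquad F=F_0+F_1W\ln\mu\quad(D=3),
\label{branch}
\end{equation}
with principal branches. Here $F_0$, $F_1$ and $W$ are holomorphic near
$\zeta_\ast$, $F_1\ne0$, and
\begin{equation}
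W(\zeta)=\mathrm{av}_{e}\;G(\zeta/2+\sqrt\mu\,e)\,G(\zeta/2-\sqrt\mu\,e).
\label{W}
\end{equation}
To define the average, let $n=\zeta/\sqrt{\zeta^2}$, and complete it to a complex
orthonormal frame $n,e_1,\dots,e_{D-1}$ depending holomorphically on $\zeta$.
Then $e=\sum o_je_j$, and the average is over real unit vectors
$o\in\mathbb R^{D-1}$. Both arguments of $G$ in (\ref{W}) lie on $S$.

Since $a_\ast\cdot b_\ast=0$, we take real orthogonal coordinates with the first
axis along $a_\ast$. Then $\zeta_\ast=(2E(b_\ast/2),ib_\ast)$, where
$E(y)=\sqrt{1+|y|^2}$. We also take $M>|a_\ast|$. Consider first the slice
$\zeta=(\lambda,i\beta)$ with real $\lambda,\beta$ and $0<\lambda<2E(\beta/2)$.
On it,
\[
F(\zeta)=\int_{\mathbb R^{D-1}}\frac{dy}{(2\pi)^{D-1}}
\int_{\re\eta_1=p(y)}\frac{d\eta_1}{2\pi i}\,
\tilde u(\eta)\,\tilde u(\zeta-\eta),\qquad \eta=(\eta_1,iy),
\]
with $p(y)=\lambda R_1(y)/[R_1(y)+R_1(\beta-y)]$. Indeed, this is the convolution
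formula for small $\lambda$, and both sides are analytic in $\lambda$.

Fix a small $r>0$. For $|y-b_\ast/2|\ge r$, the sum $R_1(y)+R_1(b_\ast-y)$
exceeds $|a_\ast|$ by a fixed amount. The line of integration can then be frozen
at its position for $\zeta=\zeta_\ast$, and these $y$ contribute a function
holomorphic near $\zeta_\ast$. For $|y-b_\ast/2|<r$, we shift the line to
$\re\eta_1=E(b_\ast/2)+\rho$, where $r\ll\rho\ll1$. This is allowed by
(\ref{cont}), and it crosses only the pole $\eta_1=E(y)$ of $\tilde u(\eta)$. The
shifted integral is again holomorphic near $\zeta_\ast$. At the pole,
$1-(\zeta-\eta)^2=2\zeta\cdot\eta-\zeta^2$. Thus, up to a holomorphic term, $F$
is a nonzero constant times
\begin{equation}
\int_{|y-b_\ast/2|<r}\frac{G(\eta)G(\zeta-\eta)}{2\zeta\cdot\eta-\zeta^2}\,
\frac{dy}{E(y)},\qquad \eta=(E(y),iy). \label{res}
\end{equation}

On the slice, $n$ is a unit timelike vector. We obtain the frame by a Lorentz
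boost and substitute $\eta=E(z)n+i\sum z_je_j$, with $z\in\mathbb R^{D-1}$. The
measure $dy/E(y)$ is invariant, and, with $s=\sqrt{\zeta^2}$,
\[
2\zeta\cdot\eta-\zeta^2=\frac{4s\,(|z|^2+\mu)}{2E(z)+s}.
\]
In polar coordinates $z=\rho o$, the boundary of the region is
$\rho=\rho_0(o,\zeta)>0$ with an analytic $\rho_0$. Replacing $\rho_0$ by a small
constant $\rho_1$ changes (\ref{res}) by a holomorphic term. After averaging over
$o$, the integral is
$\int_0^{\rho_1}\Gamma(\rho^2,\zeta)(\rho^2+\mu)^{-1}\rho^{D-2}d\rho$, with a
holomorphic $\Gamma$. Replacing $\Gamma(\rho^2,\zeta)$ by $\Gamma(-\mu,\zeta)$
changes it by another holomorphic term. At $\rho^2=-\mu$ we have $E=s/2$, so
$\Gamma(-\mu,\zeta)$ is a nonzero multiple of $W/s$. The remaining integral is
$(\pi/2)\mu^{-1/2}$ in 2D and $-\frac12\ln\mu$ in 3D, plus a holomorphic
function. This proves (\ref{branch}) on the slice. The slice is maximally real,
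so the identity extends to $\re\mu>0$.

\textit{Step 5.} On $Z$,
\[
4\mu=4-\gamma+i\sigma\zeta_\tau-(1+\epsilon)\zeta_\tau^2 .
\]
Let $t_\ast$ be a root of this polynomial. Then $h(t_\ast)=4-t_\ast^2$, which is
zero only if $\sigma=0$ and $\gamma=-4\epsilon$.

That case is settled by the standard Pohozaev argument (cf.\
Refs.~\cite{GS,CDS}), which covers $\sigma=0$, $\gamma\le0$. Multiplying the
equations by $u^\ast$ and $v^\ast$ gives $N=\|\nabla u\|^2+\|u\|^2$ and
$N/2=\|\nabla_\bot v\|^2-\epsilon\|v_\tau\|^2+\gamma\|v\|^2$. The transverse
dilation identity then yields
\[
\|\nabla_\bot u\|^2+\|\nabla_\bot v\|^2=(D-1)N/4\le N/2\le\|\nabla_\bot v\|^2 ,
\]
so that $u=0$.

In all other cases, take a real unit transverse vector $\mathbf e$ and the
holomorphic curve $\zeta(t)=(\sqrt{h(t_\ast+t)}\,\mathbf e,\;t_\ast+t)$ in $Z$.
We apply Step 4 at $\zeta_\ast=\zeta(0)$. Along the curve, $\mu$ has a simple or
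a double zero at $t=0$, and $F=0$ wherever $\re\mu>0$. It follows that
\begin{equation}
W(\zeta(t))\equiv0 . \label{Wzero}
\end{equation}
Otherwise, by (\ref{branch}), $\ln\mu$ or $\mu^{-1/2}$ would agree on the set
$\re\mu>0$ with a function meromorphic at $t=0$. This is impossible for the
logarithm, and for the square root at a simple zero. At a double zero,
$\mu=-(1+\epsilon)t^2/4$. Then $\mu^{-1/2}$ is proportional to $1/|t|$ on both
halves of the imaginary axis, which is impossible as well.

Suppose that $G$ does not vanish identically on the connected manifold $S$.

In 2D, $W$ is a single product. By (\ref{Wzero}), $G$ vanishes along one of the
two curves $\zeta(t)/2\pm\sqrt\mu\,e_1$, which are holomorphic in $\sqrt t$. The
zeros of $G|_S$ are isolated, so this curve is a constant $\eta_0$. The other
curve, $\zeta(t)-\eta_0$, lies on $S$. Hence $Z$ shares an arc with the
irreducible conic $(\zeta-\eta_0)^2=1$, and $P$ is a multiple of
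$(\zeta-\eta_0)^2-1$. This contradicts $\delta\ne1$.

In 3D, near the circle $\eta_\tau=t_\ast/2$, we use $X=\eta_\tau-t_\ast/2$ and
the azimuth $\varphi$ as coordinates on $S$. Then $G=X^m[G_m(\varphi)+O(X)]$ for
some $m\ge0$ and some analytic $G_m\not\equiv0$. Choose $\mathbf e$ so that
$G_m\ne0$ at its azimuth $\varphi_\ast$. At the two points in (\ref{W}),
$X=t/2\pm\sqrt\mu\,e_\tau$. Moreover,
$e_{1\tau}^2+e_{2\tau}^2=1-n_\tau^2$ tends to $d=1-t_\ast^2/4\ne0$, and
$t^2=O(\mu)$. Therefore
\[
W=G_m(\varphi_\ast)^2\,\mathrm{av}_\psi\left(t^2/4-\mu d\cos^2\psi\right)^m
+o(|\mu|^m).
\]
At a simple zero, the average is asymptotic to
$(-\mu d)^m\,\mathrm{av}\cos^{2m}\psi$. At a double zero, $t_\ast$ is imaginary,
so $d\ge1$, and the average equals
$(-\mu)^m\,\mathrm{av}\,[(1+\epsilon)^{-1}+d\cos^2\psi]^m$. In both cases the
coefficient of $\mu^m$ is nonzero, in contradiction with (\ref{Wzero}). We
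conclude that $G=0$ on $S$.

\textit{Step 6.} Put $f=u^\ast v$, and let a hat denote the Fourier transform in
all coordinates except $x_1$, with the dual variable $y$ and $E=E(y)$. Then
\[
\hat u(x_1)=\frac1{2E}\int e^{-E|x_1-t|}\hat f(t)\,dt .
\]
Suppose that $I(\lambda)=\int e^{\lambda t}\|f(t,\cdot)\|\,dt$ is finite for some
$\lambda>0$. For almost every $y$ with $E<\lambda$, analytic continuation gives
$\int e^{Et}\hat f\,dt=G(E,iy)=0$. For such $y$,
\[
\hat u(x_1)=-\int_{x_1}^\infty\frac{\sinh E(t-x_1)}{E}\,\hat f(t)\,dt .
\]
We use the first formula for $E\ge\lambda$ and the second for $E<\lambda$. In
either case the kernel, multiplied by $e^{\lambda(x_1-t)}$, is bounded by
$1/2\lambda$. Set $Y(\lambda)=\sup_{x_1}e^{\lambda x_1}\|u(x_1,\cdot)\|$. Since
$|v|\le Ce^{-|x|}$, we obtain
\[
Y(\lambda)\le\frac{I(\lambda)}{2\lambda}\le\frac C\lambda\,Y(\lambda')
\qquad\text{for }\lambda-\tfrac12\le\lambda'\le\lambda ,
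\]
with $C$ independent of $\lambda$. As $Y(0)$ is finite, every $Y(\lambda)$ is
finite. Taking $\lambda'=\lambda>C$ gives $u=0$. Then $P\tilde v=0$, and $v=0$.
Theorem 1 is proved.

We now turn to the bullets which take the place of exact solitons, and set
$\sigma=0$ for the moment. At $\delta=0$ the Hamiltonian is
\[
H_0=\|\nabla u\|^2+\|u\|^2+\|\nabla_\bot v\|^2+\gamma\|v\|^2-N .
\]
We require that energy $Q$ can be bound below the linear waves:
\begin{equation}
\inf\{H_0:\ \|u\|^2+4\|v\|^2=Q\}<\min(1,\gamma/4)\,Q . \label{bind}
\end{equation}
Scaling the amplitude of a trial pulse with $N>0$ shows that (\ref{bind}) holds
for every $\gamma$ if $Q$ is large enough. At $\gamma=4$ it holds for every
$Q>0$. Indeed, widening the trial pulse by a factor $l$ at fixed $Q$ multiplies
the gradient terms by $l^{-2}$ and $N$ by $l^{-D/2}$.

\medskip\noindent\textbf{Theorem 2.} \textit{Let $D=2$ or $3$ and $\sigma=0$, and
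let $(\gamma,Q)$ satisfy (\ref{bind}). There are positive constants
$c,\epsilon_0,\Delta_0$, locally uniform in $\gamma$, with the following
property. For each $-\epsilon_0<\delta<0$ there are a pulse $(U,V)$ of energy $Q$
and a real number $q$ such that, if
\[
\Delta\equiv\|(u,v)|_{\xi=0}-(U,V)\|_{H^2}+e^{-c/\sqrt{|\delta|}}\le\Delta_0 ,
\]
then the solution of Eqs.~(\ref{FF}) and (\ref{SH}) satisfies
\begin{equation}
\|(u,v)-(e^{iq\xi}U,\,e^{2iq\xi}V)\|_{H^2}\le\Delta^{1/2}
\qquad\text{for }0\le\xi\le\Delta^{-1/70}. \label{life}
\end{equation}
As $\delta\to0$, the pulses converge in $H^2$, along subsequences and up to
translations, to minimizers of $H_0$ at energy $Q$.}
\medskip

Thus an input exponentially close to $(U,V)$ keeps its shape, with exponential
accuracy, over an exponentially long distance. The pulses stay localized
uniformly in $\delta$. No uniqueness or nondegeneracy of the minimizer is
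assumed, and the exponent $1/70$ is not optimized. Below, $(\mathbf k,\omega)$
are the Fourier variables dual to $(\mathbf r,\tau)$, and all constants are
independent of $\epsilon$.

\textit{Step 7.} We construct the pulse by cutting off the normal GVD before it
reaches the resonance. Let $\kappa>0$ be a small constant,
$K=\sqrt{\kappa/\epsilon}$, and
\[
H_K=H_0-\epsilon\,\|\min(|\omega|,K)\,v\|^2,\qquad
\Lambda=\min\{1,(\gamma-\kappa)/4\}.
\]
The quadratic form $T=H_K+N-\Lambda Q$ is at least
$\|\nabla u\|^2+\|\nabla_\bot v\|^2$. Let $J(Q)$ be the infimum of $T-N$ at
energy $Q$. By (\ref{bind}) and $H_K\le H_0$, we can fix $\kappa$ so that
$J(Q)\le-j<0$ for all $\epsilon$.

The infimum is attained, by concentration compactness \cite{Lions}. At fixed $Q$,
\[
|N|\le\|v\|\,\|u\|_{L^4}^2\le C\|\nabla u\|^{D/2},
\]
so a minimizing sequence is bounded and $\|u\|_{L^4}$ stays away from zero. After
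translations, a subsequence has a weak limit of energy $sQ$, with $0<s\le1$. The
functionals $T$, $Q$ and $N$ split asymptotically between this limit and the
remainder; for $N$, this follows from the local $L^4$ convergence of $u$. Scaling
the amplitude gives $J(sQ)\ge s^{3/2}J(Q)$. Hence
$J(Q)\ge[s^{3/2}+(1-s)^{3/2}]J(Q)$, which forces $s=1$. The limit is therefore a
minimizer $(U,V)$. It solves
\begin{equation}
AU=U^\ast V,\qquad 2B_KV=U^2/2, \label{EL}
\end{equation}
where $A$ and $B_K$ have the symbols
\[
A=k^2+\omega^2+1+q,\qquad
2B_K=k^2-\epsilon\min(\omega^2,K^2)+\gamma+4q .
\]
The multiplier obeys $(q+\Lambda)Q=3N/2-T\ge3j/2$. Thus $q$ is bounded, and $A$
and $B_K$ have a uniform positive lower bound.

It follows that $\|V\|_{H^s}\le C\|U^2\|_{H^s}$. Starting from
$U^\ast V\in L^{3/2}$, elliptic regularity then bounds $(U,V)$ in $H^4$. The
profiles are also uniformly analytic in $\tau$ (cf.\ Ref.~\cite{BL}). To see
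this, let $X(\alpha)=\|e^{\alpha\min(|\omega|,l)}U\|_{H^4}$. The weight is even
and submultiplicative, so splitting (\ref{EL}) at $|\omega|=\omega_0$ gives
\[
X(\alpha)\le e^{\alpha\omega_0}X(0)+C\omega_0^{-2}X(\alpha)^3 .
\]
For a large fixed $\omega_0$, continuity in $\alpha$ gives $X(\alpha)\le6X(0)$
when $\alpha\le1/\omega_0$. Letting $l\to\infty$, we find a constant $\alpha>0$
with
\begin{equation}
\|e^{2\alpha|\omega|}(U,V)\|_{H^4}\le C,\qquad
\|(B-B_K)V\|_{H^2}\le Ce^{-\alpha K}. \label{anal}
\end{equation}
Here $2B=k^2-\epsilon\omega^2+\gamma+4q$ is the true SH symbol. So the pulse
solves Eqs.~(\ref{FF}) and (\ref{SH}) up to an exponentially small error.

We also have $H_0(U,V)\le\inf H_0+C\epsilon$. The compactness argument above,
with $\kappa=0$, and the $H^4$ bound prove the last assertion of Theorem 2.

\textit{Step 8.} To study stability, write $u=e^{iq\xi}(U+u_1)$,
$v=e^{2iq\xi}(V+v_1)$ and $w=(u_1,u_1^\ast,\sqrt2v_1,\sqrt2v_1^\ast)$. The
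linearized equation is $i\Sigma w_\xi=Lw$, where
\[
\Sigma=\mathrm{diag}(1,-1,1,-1),\qquad
L=\mathrm{diag}(A,A,B,B)+\mathcal V,
\]
\[
\mathcal Vw=-\Bigl(Vw_2+\frac{U^\ast w_3}{\sqrt2},\;
V^\ast w_1+\frac{Uw_4}{\sqrt2},\;\frac{Uw_1}{\sqrt2},\;
\frac{U^\ast w_2}{\sqrt2}\Bigr).
\]
We regard $L$ as a self-adjoint operator on $L^2(\mathbb R^D,\mathbb C^4)$. Let
$L_K$ be the same operator with $B_K$ in place of $B$. Let $\Phi$ be the unit
vector proportional to $(U,U^\ast,2\sqrt2V,2\sqrt2V^\ast)$. Minimality at fixed
$Q$ gives $L_K\ge0$ on $\Phi^\perp$. Equations (\ref{EL}) give
$L_K\Sigma\Phi=0$ and $\|L_K\Phi\|\le C$.

Let $z=t+i\nu$ with $\nu>0$. We claim that, for $z$ in a fixed bounded set,
\begin{equation}
(L_K-z\Sigma)w=f\quad\Longrightarrow\quad\|w\|\le C\nu^{-8}\|f\| . \label{trunc}
\end{equation}
Pairing the equation with $\Sigma\Phi$ gives
$|\langle w,\Phi\rangle|\le\|f\|/\nu$. After subtracting this component, it
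suffices to prove $\|w\|\le C\nu^{-7}\|f\|$ for $w\perp\Phi$. We may assume that
$\|f\|\le\nu\|w\|$.

The imaginary part of the pairing with $w$ gives
$\nu|\langle\Sigma w,w\rangle|\le\|f\|\|w\|$. The real part then gives
\[
0\le\langle L_Kw,w\rangle\le C\nu^{-1}\|f\|\|w\|\le C\|w\|^2 .
\]
Write $\Sigma w=\phi+\beta\Phi$ with $\phi\perp\Phi$. Since $\Sigma$ commutes
with the diagonal part of $L_K$, we also have
$\langle L_K\phi,\phi\rangle\le C\|w\|^2$. Pair the equation with $\phi$ and use
the Cauchy--Schwarz inequality for the nonnegative form $L_K$ on $\Phi^\perp$.
The result is
\[
\nu\|\phi\|^2\le C\nu^{-1/2}\|f\|^{1/2}\|w\|^{3/2}.
\]
Pairing with $\Phi$, and using $w=\Sigma\phi+\beta\Sigma\Phi$, gives
$\nu|\beta|\le C\|\phi\|+\|f\|$. Together these yield
$\|w\|^2\le C\nu^{-7/2}\|f\|^{1/2}\|w\|^{3/2}$, which proves (\ref{trunc}).

\textit{Step 9.} Next we control the high frequencies, where the SH waves with a
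negative Hamiltonian lie. Let $\Pi_n$ be the projection on $|\omega|>n$. We claim
that there is $c_1>0$ such that, for small $\epsilon$, $n\ge K$, $|z|\le n^2/8$
and $\nu\ge e^{-c_1K}$,
\begin{equation}
(L-z\Sigma)w=f\quad\Longrightarrow\quad
\|\Pi_{3n/4}w\|\le C\nu^{-1}\bigl(\|f\|+e^{-\alpha n/4}\|w\|\bigr).
\label{high}
\end{equation}
The proof combines a smoothing estimate of Kato's type \cite{Kato} with the
Combes--Thomas argument \cite{CT}.

Put $\Pi=\Pi_{n/2}$. Let $\mathcal V_s$ and $L_s$ be obtained by the shift
$\tau\to\tau+s$ in the coefficients, where $|\im s|\le\alpha$. Consider
$\Pi(L_s-z\Sigma)\Pi$ on the range of $\Pi$. Its FF block has an inverse of norm
at most $Cn^{-2}$, because $|A\mp z|\ge n^2/8$ there. After this block is
eliminated, the SH block is $\mathrm{diag}(B-z,B+z)$ minus a correction. The
correction is the FF inverse with a multiplication operator on each side.

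By (\ref{anal}), the entries $\mathcal U$ of these two operators are bounded in
$L^2_\tau L^\infty_{\mathbf r}$. Hence they map $L^2$ to
$L^1_\tau L^2_{\mathbf r}$. Bounding the Fourier transform in $\tau$ by the $L^1$
norm, we get
\[
\bigl\|\,|B\mp z|^{-1/2}\Pi\,\mathcal U\bigr\|^2
\le C\sup_{\mathbf k}\int_{|\omega|>n/2}\frac{d\omega}{|B\mp z|}
\le\frac C{\epsilon n}\ln\Bigl(2+\frac{\epsilon n^2}\nu\Bigr).
\]
For the last inequality, substitute $y=\epsilon\omega^2/2$. Then treat separately
the values of $y$ within $\epsilon n^2/8$ of the zero of $\re(B\mp z)$.

With a factor $|B\mp z|^{-1/2}$ on each side, the correction thus has norm at
most $C(\epsilon n^3)^{-1}\ln(2+\epsilon n^2/\nu)$. This decreases with $n$, and
at $n=K$ it equals $C(\kappa K)^{-1}\ln(2+\kappa/\nu)$. It is below $1/2$ if
$c_1$ is small and $K$ is large. Since $|B\mp z|\ge\nu$, the Neumann series shows
that $\mathcal R_s=[\Pi(L_s-z\Sigma)\Pi]^{-1}$ exists, is holomorphic in $s$, and
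has norm at most $C/\nu$.

Now $\Pi w=\mathcal R_0\Pi f-\mathcal R_0\Pi\mathcal V(1-\Pi)w$. For real $s$,
translation invariance gives
\[
\mathcal R_0\Pi\mathcal V(1-\Pi)
=e^{-is\omega}\,\mathcal R_s\Pi\mathcal V_s\,e^{is\omega}(1-\Pi).
\]
Project this identity on $\pm\omega>3n/4$ and continue it to $s=\mp i\alpha$. The
left exponential is then at most $e^{-3\alpha n/4}$, and the right one at most
$e^{\alpha n/2}$. This proves (\ref{high}).

\textit{Step 10.} We can now bound the full resolvent. For
$\nu\ge C_1=1+\sup_\epsilon\|\mathcal V\|$, the operator $L-z\Sigma$ has an
inverse of norm at most $1$. Let $e^{-c_1K}\le\nu\le C_1$ and
$(L-z\Sigma)w=f$. We reduce $c_1$, if necessary, so that $9c_1<\alpha/4$, and we
fix a large constant $C_0\ge\kappa$.

Suppose first that $t>C_0$. Take $n=\sqrt{t/\epsilon}$ and $w_-=(w_2,w_4)$. For
$|\omega|\le n$, both $A+t$ and $B+t$ are at least $t/2$. Hence
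\[
\|w_-\|\le\|\Pi_nw\|+2t^{-1}(\|f\|+C_1\|w\|).
\]
The inequality $\nu|\langle\Sigma w,w\rangle|\le\|f\|\|w\|$ gives
$\|w\|^2\le2\|w_-\|^2+\nu^{-1}\|f\|\|w\|$. With (\ref{high}), and for large
$C_0$, it follows that $\|w\|\le C\nu^{-1}\|f\|$. The case $t<-C_0$ is the same,
with $(w_1,w_3)$ in place of $w_-$.

If $|t|\le C_0$, take $n=K$. The operators $L$ and $L_K$ agree on
$|\omega|\le K$, so
\[
(L_K-z\Sigma)(1-\Pi_K)w=(1-\Pi_K)f+\Pi_K\mathcal Vw-\mathcal V\Pi_Kw .
\]
By (\ref{anal}), the last two terms are bounded by
$C\|\Pi_{3K/4}w\|+Ce^{-\alpha K/4}\|w\|$. Then (\ref{trunc}) and (\ref{high})
give $\|w\|\le C\nu^{-9}(\|f\|+e^{-\alpha K/4}\|w\|)$. The last term is absorbed
by the left side.

These uniform bounds exclude boundary points of the spectrum from the region
considered. Invertibility therefore extends from $\nu=C_1$, and
\begin{equation}
\|(L-z\Sigma)^{-1}\|\le C\nu^{-9}\qquad\text{for all real }t
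\text{ and }e^{-c_1K}\le\nu\le C_1 . \label{full}
\end{equation}

\textit{Step 11.} We pass from (\ref{full}) to the evolution by the Plancherel
argument of Gearhart and Pr\"uss \cite{Pruss}. Let $w$ solve the linearized
equation, and let $\chi(\xi)$ rise smoothly from $0$ at $\xi=0$ to $1$ at
$\xi=1$. Then $\chi w$ solves the same equation, with zero data and a source of
size $C\|w(0)\|$ supported in $[0,1]$. The Laplace transform and (\ref{full})
give
\[
\Bigl(\int_0^\infty e^{-2\nu\xi}\|\chi w\|^2d\xi\Bigr)^{1/2}
\le C\nu^{-9}\|w(0)\| .
\]
Propagation over a unit distance is uniformly bounded in $L^2$, so
$\|w(\xi)\|\le C\nu^{-9}e^{\nu\xi}\|w(0)\|$. With $\nu=1/(1+\xi)$, the propagator
is bounded in $L^2$ by $C(1+\xi)^9$, as long as $1+\xi\le e^{c_1K}$. Each
derivative of the equation in $x$ adds a source of lower order with bounded
coefficients. By Duhamel's formula, the propagator is bounded by $C(1+\xi)^{19}$
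in $H^1$ and by $C(1+\xi)^{29}$ in $H^2$.

Finally, put $c=\sqrt\kappa\min(\alpha,c_1)$. The full equation for $w$ also
contains quadratic terms and the error (\ref{anal}), which is $O(\Delta)$. Since
$H^2$ is an algebra, the quantity $Y(\xi)=\sup_{[0,\xi]}\|w\|_{H^2}$ obeys
\[
Y\le C(1+\xi)^{30}(\Delta+Y^2).
\]
The range $\xi\le\Delta^{-1/70}$ lies within that of the linear bound. In it, we
have $Y\le C\Delta^{-3/7}(\Delta+Y^2)$. For small $\Delta$, continuity gives
$Y\le2C\Delta^{4/7}\le\Delta^{1/2}$, and this bound also continues the local
solution over the whole range. Theorem 2 is proved.

The walk-off is included by a frequency shift of the Galilean type. The
substitution
\[
u=e^{i\Omega\tau-i\Omega^2\xi}\,u'(\mathbf r,\tau-2\Omega\xi,\xi),\qquad
v=e^{2i\Omega\tau-2i\Omega^2\xi}\,v'(\mathbf r,\tau-2\Omega\xi,\xi)
\]
preserves the form of Eqs.~(\ref{FF}) and (\ref{SH}), with
\[
\sigma'=\sigma+4(1-\delta)\Omega,\qquad
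\gamma'=\gamma-4(1-\delta)\Omega^2-2\sigma\Omega .
\]
The choice $\Omega=-\sigma/[4(1-\delta)]$ gives $\sigma'=0$ and
$\gamma'=\gamma+\sigma^2/[4(1-\delta)]$. Theorem 2 therefore provides walking
bullets for \emph{every} $\sigma$ and small $|\delta|$, whenever
$(\gamma+\sigma^2/4,Q)$ satisfies (\ref{bind}). The loss of self-trapping at
large $\sigma$, reported in Ref.~\cite{TMW}, concerned an input with no such
shift.

Lastly, Theorem 1 assumes no symmetry, so it excludes exact vortex and multi-hump
bullets. It also excludes exact walking solitons
$(e^{iq\xi}U,e^{2iq\xi}V)(x-\mathbf c\,\xi)$ whose FF wavenumber lies in the gap,
$1+q>|\mathbf c|^2/4$. The above substitution, its transverse analog and a
rescaling turn such a soliton into a stationary one, with the same $\delta$ and
other values of $\gamma$ and $\sigma$.

In conclusion, we have proved that 2D and 3D quadratic media with anomalous GVD
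at FF and normal GVD at SH support no exact STS of finite energy with the FF
wavenumber in the gap. For weak normal GVD and any walk-off, they do support
bullets whose lifetime is at least $\exp(\mathrm{const}/\sqrt{|\delta|})$, which
establishes the exponential scale suggested in Ref.~\cite{TMW}. The guaranteed
lifetime is a power of the inverse input error, so it is exponential only for
accurately prepared pulses. The sharp constant in the exponent, and a proof of
self-trapping from a general input, remain open.

\end{document}
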